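\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\def\I{\mathcal{I}}
\def\A{\mathcal{A}}
\def\N{\mathcal{N}}
\def\X{\mathcal{X}}
\def\U{\mathcal{U}}
\def\ABP{\mathcal{A}_{\mathrm{BP}}}
\def\AMF{\mathcal{A}_{\mathrm{MF}}}
\def\NBP{\mathcal{N}_{\mathrm{BP}}}
\def\NMF{\mathcal{N}_{\mathrm{MF}}}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{Belief Propagation and the Mean Field Approximation on General
Alphabets: Stationary Points and Convergence on Every Factor Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
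\maketitle

\begin{abstract}
Riegler et al.\ identified the fixed points of combined belief propagation
(BP) and mean field (MF) message passing with the stationary points of a free
energy. Their theorem requires finite alphabets in the BP part, and they left
the continuous case open. We prove the correspondence for arbitrary
$\sigma$-finite alphabets and arbitrary nonnegative BP factors. We then show
that, if the logarithms of the interactions are bounded, a single-loop
algorithm with damped beliefs converges uniformly to a fixed point on every
factor graph, for every splitting into a BP and an MF part. The number of
iterations needed for a given accuracy does not depend on the alphabets and is
polynomial in the node degrees. As an application, approximate BP fixed points
can be computed in polynomial time on graphs of unbounded degree. The earlier
bound, due to Shin, is exponential in the degree.
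\end{abstract}

\section{Introduction}

Belief propagation (BP) \cite{KFL} and the mean field (MF) approximation
\cite{WB} replace the marginalization of a joint distribution by local
computations on a factor graph. Each has a variational description. The MF
equations are the stationarity conditions of a Kullback--Leibler divergence,
and the BP equations are those of the Bethe free energy \cite{YFW}. Riegler et
al.\ \cite{RKMBF} assigned each factor to one of the two methods and proved
that the resulting BP--MF equations are again the stationarity conditions of
one free energy. Their result has two limitations.
\begin{itemize}
\item Every variable in the BP part must have a finite alphabet. The continuous
case is posed as an open problem in \cite[Sec.~V]{RKMBF}. The obstacle named
there is that the free energy lacks the differentiability required by the
Lagrange multiplier theorems for Banach spaces.
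\item The accompanying algorithm is guaranteed to converge only if the BP part
has no cycle and each MF factor involves at most one BP variable.
\end{itemize}

Later work derived hybrid message passing rules for continuous variables from a
Lagrangian \cite{Zhang,Senoz}. These derivations take the existence of the
multipliers for granted. For a single factor with prescribed marginals, their
existence is a classical question on $I$-projections and Schr\"odinger
potentials \cite{Csiszar}. It is answered for two variables in \cite{BL,RT},
and for several variables and a factor bounded away from zero and infinity in
\cite{CL}. On a factor graph with hard constraints, the multipliers of
different factors must in addition be compatible with each other.

Convergence has been studied mainly for BP alone and for finite alphabets.
Ordinary BP converges if the interactions are weak enough \cite{MK}.
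Double-loop algorithms decrease the Bethe free energy on any graph, at the
price of solving a convex program in each step \cite{Yuille,Heskes}. Pretti
\cite{Pretti} proposed a single loop in which the beliefs are damped; we know
of no general convergence proof for it. Khoo et al.\ \cite{KTT} gave a
convergent Bregman ADMM for pairwise models with positive potentials. It
relies on a lower bound for the beliefs that is exponentially small in the
degree and the alphabet size. The best general complexity bound known to us is
that of Shin \cite{Shin}. For binary pairwise models with $n$ variables,
bounded potentials, and maximum degree $\Delta$, it is
$2^{O(\Delta)}n^2\varepsilon^{-4}\log^3(n/\varepsilon)$ iterations for accuracy
$\varepsilon$, which is polynomial only if $\Delta=O(\log n)$.

Our main result is Theorem~\ref{thm:main}. It extends \cite[Th.~2]{RKMBF} to
arbitrary alphabets and arbitrary nonnegative BP factors, assuming only that
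the terms of the free energy are finite. It also covers fractional and tree
reweighted messages \cite{WH,WJW}, a second extension suggested in
\cite{RKMBF}. Theorem~\ref{thm:conv} removes all conditions on the graph from
the convergence guarantee, provided that the interactions have bounded
logarithms. It gives convergence of the whole sequence of messages, an explicit
iteration bound, and the existence of a global minimizer that is a fixed point.
In Shin's setting the bound is $O(\Delta^5n\varepsilon^{-2})$.

Section~\ref{sec:known} recalls the free energy and the results we use or
compare with. Section~\ref{sec:main} contains the two theorems.
Section~\ref{sec:appl} gives applications, and Section~\ref{sec:concl} lists
what remains open. The proofs are in the Appendix.

\subsection{Notation}
A factor graph has a finite set $\I$ of variable nodes and a finite nonempty
set $\A$ of factor nodes. The neighbors of a node are $\N(i)\subseteq\A$ and
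$\emptyset\neq\N(a)\subseteq\I$, respectively. The variable $x_i$ takes values
in a $\sigma$-finite measure space $(\X_i,\mu_i)$. We write $\mu_a$ and
$\mu_{a\setminus i}$ for the product measures over $\N(a)$ and
$\N(a)\setminus i$. All densities refer to these measures, and identities
between functions hold almost everywhere (a.e.). Expectation, variance, and
covariance under a density $q$ are $\E_q$, $\Var_q$, and $\Cov_q$, and
$D(\cdot\|\cdot)$ is the Kullback--Leibler divergence. We set
$\osc w\triangleq\operatorname{ess\,sup}w-\operatorname{ess\,inf}w$. The symbol
$\propto$ means equality up to a positive constant, and $0\ln0=0$.

\section{Known results}\label{sec:known}

\subsection{The combined free energy}
Split $\A$ into disjoint sets $\ABP$ and $\AMF$, and let
$\NBP(i)\triangleq\N(i)\cap\ABP$ and $\NMF(i)\triangleq\N(i)\cap\AMF$. The
model is the product $\prod_{a\in\A}f_a^{\rho_a}$ of measurable real-valued
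factors, where
\[
f_a\geq0,\quad 0<\rho_a\leq1\quad(a\in\ABP),\qquad\qquad
f_a>0,\quad\rho_a=1\quad(a\in\AMF).
\]
The beliefs are probability densities $b_i$ $(i\in\I)$ and $b_a$ $(a\in\ABP)$
subject to
\begin{equation}\label{eq:marg}
\int b_a\dd\mu_{a\setminus i}=b_i,\qquad a\in\ABP,\ i\in\N(a).
\end{equation}
With $d_i\triangleq\sum_{a\in\NBP(i)}\rho_a$, their free energy is
\begin{equation}\label{eq:F}
F\triangleq\sum_{a\in\ABP}\rho_a\E_{b_a}\Big[\ln\frac{b_a}{f_a}\Big]
-\sum_{a\in\AMF}\int\ln f_a\prod_{i\in\N(a)}b_i\dd\mu_a
-\sum_{i\in\I}(d_i-1)\E_{b_i}[\ln b_i].
\end{equation}
If all $\rho_a$ equal one, this is the free energy of \cite{RKMBF}. Other
weights give the fractional and tree reweighted entropies of \cite{WH,WJW} in
the BP part. We call the beliefs \emph{positive} if $b_i>0$ for all $i$ and
$\{b_a>0\}=\{f_a>0\}$ for all $a\in\ABP$, up to null sets.

\subsection{BP--MF fixed-point equations}
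Messages are measurable functions $m_{a\to i},n_{i\to a}:\X_i\to(0,\infty)$.
The fixed-point equations are
\begin{equation}\label{eq:beliefs}
b_i\propto\prod_{a\in\N(i)}m_{a\to i}^{\rho_a}\quad(i\in\I),\qquad\qquad
b_a\propto f_a\prod_{i\in\N(a)}n_{i\to a}\quad(a\in\ABP),
\end{equation}
together with
\begin{equation}\label{eq:messages}
\begin{aligned}
n_{i\to a}&\propto b_i/m_{a\to i},\qquad&
m_{a\to i}&\propto\int f_a\prod_{j\in\N(a)\setminus i}n_{j\to a}
\dd\mu_{a\setminus i}&&(a\in\ABP),\\
n_{i\to a}&=b_i,&
m_{a\to i}&\propto\exp\int\ln f_a\prod_{j\in\N(a)\setminus i}n_{j\to a}
\dd\mu_{a\setminus i}\qquad&&(a\in\AMF).
\end{aligned}
\end{equation}
Beliefs that solve these equations are positive. They also satisfy
\eqref{eq:marg}, because the $i$th marginal of $b_a$ is proportional to
$n_{i\to a}m_{a\to i}$.

\begin{theorem}[{\cite[Th.~2 and Lem.~2]{RKMBF}}]\label{thm:old}
Let the alphabets be finite, with counting measures, and let all $\rho_a$ equal
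one. Positive beliefs satisfying \eqref{eq:marg} form a stationary point of the
constrained free energy if and only if there are messages for which
\eqref{eq:beliefs} and \eqref{eq:messages} hold.
\end{theorem}

It is also shown in \cite{RKMBF} that variables outside the BP part may be
continuous.

\subsection{Approximate fixed points}
Given messages $m_{a\to i}$, compute the $b_i$ from \eqref{eq:beliefs} and then
the $n_{i\to a}$ and new messages $\hat m_{a\to i}$ from \eqref{eq:messages}.
We say that $m$ is an \emph{$\varepsilon$-approximate fixed point} if
\begin{equation}\label{eq:approx}
\osc\ln(\hat m_{a\to i}/m_{a\to i})\leq\ln(1+\varepsilon)
\qquad\text{for all }a\in\A,\ i\in\N(a).
\end{equation}
Thus one update changes every likelihood ratio by a factor of at most
$1+\varepsilon$. Up to a constant factor in $\varepsilon$, this is the notion
used in the following result.

\begin{theorem}[{\cite{Shin}}]\label{thm:shin}
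For a binary pairwise model with $n$ variables, maximum degree $\Delta$, and
potentials with values in $[1/\psi,\psi]$, an $\varepsilon$-approximate BP
fixed point can be found in
$(\psi+2)^{O(\Delta)}n^2\varepsilon^{-4}\log^3(n/\varepsilon)$ iterations of a
message passing algorithm.
\end{theorem}

An extension to larger alphabets is outlined in \cite{Shin}.

\subsection{The {\L}ojasiewicz inequality}
\begin{lemma}[{\cite{Loj}}]\label{lem:loj}
If $\phi$ is real analytic near the origin of a finite-dimensional Euclidean
space, then there are $\theta\in[1/2,1)$ and $C>0$ such that
$|\phi(\xi)-\phi(0)|^\theta\leq C|\nabla\phi(\xi)|$ for all $\xi$ near the
origin.
\end{lemma}

\section{Combined BP/MF fixed-point equations on general alphabets}
\label{sec:main}

We say that beliefs are \emph{feasible} if they satisfy \eqref{eq:marg} and all
the integrals in \eqref{eq:F} converge absolutely. A \emph{direction} at
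feasible beliefs is a family $v$ of bounded measurable functions $v_i$
$(i\in\I)$ and $v_a$ $(a\in\ABP)$ with
\begin{equation}\label{eq:dir}
\E_{b_i}[v_i]=0\quad(i\in\I),\qquad\qquad
\int b_av_a\dd\mu_{a\setminus i}=b_iv_i\quad(a\in\ABP,\ i\in\N(a)).
\end{equation}
In particular, $\E_{b_a}[v_a]=0$. The beliefs $b_i(1+sv_i)$ and $b_a(1+sv_a)$
are feasible for small $|s|$. Along this line $F$ is differentiable by
dominated convergence, and its derivative at $s=0$ is
\begin{equation}\label{eq:dF}
F'(v)=\sum_{a\in\ABP}\rho_a\E_{b_a}[\varphi_av_a]
-\sum_{i\in\I}\E_{b_i}[\psi_iv_i],
\end{equation}
where
\[
\varphi_a\triangleq\ln\frac{b_a}{f_a},\qquad
\psi_i\triangleq(d_i-1)\ln b_i+\sum_{a\in\NMF(i)}\int\ln f_a
\prod_{j\in\N(a)\setminus i}b_j\dd\mu_{a\setminus i}.
\]
Feasibility and Fubini's theorem give $\varphi_a\in L^1(b_a)$ and
$\psi_i\in L^1(b_i)$.

In the calculus of variations one tests with compactly supported functions. The
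analogue here is as follows. An \emph{exhaustion} consists of measurable sets
$\Omega_i^1\subseteq\Omega_i^2\subseteq\cdots$ that cover $\X_i$ up to a null
set, for each $i\in\I$. Let
$\Omega_a^\ell\triangleq\prod_{i\in\N(a)}\Omega_i^\ell$. Feasible beliefs are
\emph{stationary} if there is an exhaustion such that, for every $\ell$, we
have $F'(v)=0$ for all directions that vanish outside the sets $\Omega_i^\ell$
and $\Omega_a^\ell$. For finite alphabets and positive beliefs this is ordinary
constrained stationarity. Every local minimizer of $F$ in the $L^1$ topology is
stationary, with $\Omega_i^\ell=\X_i$.

\begin{theorem}\label{thm:main}
Let the alphabets be arbitrary $\sigma$-finite measure spaces. Positive
feasible beliefs are stationary if and only if there are messages for which
\eqref{eq:beliefs} and \eqref{eq:messages} hold. If these messages satisfy
$\ln n_{i\to a}\in L^1(b_i)$ for all $a\in\ABP$ and $i\in\N(a)$, then
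$F'(v)=0$ for every direction $v$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:old} is the special case of finite alphabets and unit weights.
Theorem~\ref{thm:main} requires no topology on the alphabets, no bounds on the
factors, and no condition on the sets where the BP factors vanish. It does not
even require the model to be normalizable.
\end{remark}

\subsection{Hard constraints and vanishing beliefs}
Theorem~\ref{thm:main} also describes stationary beliefs that are not positive.
Any feasible beliefs become positive if we replace $\X_i$ by $\{b_i>0\}$ and
set $f_a$ to zero on $\{b_a=0\}$. This changes neither the directions nor
\eqref{eq:dF}. Hence feasible beliefs are stationary if and only if they solve
the fixed-point equations of the model restricted to their support.

The exhaustion cannot be omitted from the definition of stationarity, as the
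next example shows. Supports of the kind used in it appear in counterexamples
in multi-marginal transport \cite{GKZ}.

\begin{example}\label{ex:local}
Take three variables with values in $\{0,1,2,\dots\}$ and counting measures.
Let $\delta(0,0,0)=-2$, let $\delta=(-1/2)^j$ at the three permutations of
$(j+1,j,j)$ for $j\geq0$, and let $\delta=0$ elsewhere. All marginals of
$\delta$ vanish. The pmf $q\triangleq|\delta|/8$ has marginals
$q_1(j)=2^{-j-1}$. On its support, the function
$\chi\triangleq\sum_i(-2)^{x_i}$ equals $3$ at the origin and $0$ elsewhere.
Consider the two BP factors
\[
f_\pm\triangleq q\,e^{\mp\chi}\prod_iq_1(x_i)^{-1/2}
\]
with unit weights (their product is not summable). The messages
$n_{i\to\pm}=m_{\mp\to i}=q_1(x_i)^{1/2}\exp(\pm(-2)^{x_i})$ form a fixed
point with feasible beliefs $b_\pm=q$ and $b_i=q_1$. Nevertheless, the
direction whose only nonzero component is $v_+=\delta/q$ has
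$F'(v)=\sum\delta\chi=-6$.
\end{example}

\subsection{Convergence and main algorithm}\label{sec:alg}
We now assume that each $\mu_i$ is a probability measure and that
\begin{equation}\label{eq:bounded}
1\leq f_a\leq e^K\qquad\text{for all }a\in\A.
\end{equation}
Factors can be rescaled, so \eqref{eq:bounded} only bounds their dynamic range.
Integrable single-variable factors can be absorbed into $\mu_i$ and need not
satisfy \eqref{eq:bounded}. Choose $k\geq2$ and $\Delta\geq1$ with
$|\N(a)|\leq k$ and $|\N(i)|\leq\Delta$ for all nodes, and set
\[
\kappa\triangleq ke^{2K},\qquad\rho\triangleq\min_a\rho_a,\qquad
\eta_0\triangleq\frac{1}{1000\,\Delta\kappa^7}.
\]

A \emph{state} $\omega=(\beta,u)$ consists of bounded functions $\beta_i$
$(i\in\I)$ and $u_{ai}$ $(a\in\ABP,\ i\in\N(a))$ on $\X_i$, each defined up to
an additive constant. Its norm $\|\omega\|$ is the largest oscillation of a
component. The state represents beliefs $b_i\propto e^{\beta_i}$ and BP
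messages $m_{a\to i}\propto e^{u_{ai}}$. The logarithms of the updated messages
are
\[
T_{ai}\triangleq
\begin{cases}
\displaystyle\ln\int f_a\prod_{j\in\N(a)\setminus i}b_je^{-u_{aj}}
\dd\mu_{a\setminus i},&a\in\ABP,\\[3mm]
\displaystyle\int\ln f_a\prod_{j\in\N(a)\setminus i}b_j
\dd\mu_{a\setminus i},&a\in\AMF.
\end{cases}
\]
By \eqref{eq:bounded}, $\osc T_{ai}\leq K$. Define the residuals
\[
r_{ai}\triangleq T_{ai}-u_{ai}\quad(a\in\ABP),\qquad
g_i\triangleq\sum_{a\in\NBP(i)}\rho_au_{ai}+\sum_{a\in\NMF(i)}T_{ai}-\beta_i,
\]
and their size
\[
\epsilon(\omega)\triangleq\max_i\osc g_i+2\Delta\max_{a,i}\osc r_{ai}.
\]
A state represents a solution of \eqref{eq:beliefs} and \eqref{eq:messages}
exactly when $\epsilon(\omega)=0$. We then call it a fixed point.

\begin{algorithm}\label{alg}
\mbox{}
\begin{enumerate}
\item Choose a state $\omega^0$ with $\osc u_{ai}\leq K$ for all $a,i$. Choose
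$\eta\in(0,\eta_0]$ with $\eta\osc\beta_i\leq1/3$ for all $i$. The default
choice is $\omega^0=0$ and $\eta=\eta_0$.
\item Compute all $r_{ai}$ and $g_i$ from the current state $\omega^t$.
\item Obtain $\omega^{t+1}$ by the simultaneous updates
$u_{ai}\leftarrow u_{ai}+r_{ai}/k$ and $\beta_i\leftarrow\beta_i+\eta g_i$.
\item Return to 2).
\end{enumerate}
\end{algorithm}

An iteration evaluates each message of \eqref{eq:messages} once. The essential
difference from ordinary message passing is that the beliefs follow the product
of the incoming messages only slowly. This idea is due to Pretti \cite{Pretti},
and the underlying saddle-point view of BP to Heskes \cite{Heskes}.

\begin{theorem}\label{thm:conv}
Under the assumptions of this subsection, the following statements hold for
every factor graph and every splitting of $\A$.
\begin{enumerate}
\item The states $\omega^t$ of Algorithm~\ref{alg} converge in norm to a fixed
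point. Its beliefs satisfy $F'(v)=0$ for every direction $v$.
\item If $\omega^0=0$, then
\[
\sum_{t\geq0}\epsilon(\omega^t)^2\leq
\frac{2700\,\Delta^2\kappa^3K|\A|}{\rho\,\eta^2}.
\]
In particular, for $\eta=\eta_0$, at most
$O(\Delta^4\kappa^{18}|\A|\rho^{-1}\varepsilon^{-2})$ iterates have
$\epsilon(\omega^t)>\varepsilon$. The implied constant is absolute.
\item The infimum of $F$ over all feasible beliefs, positive or not, is
attained at a fixed point.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:descent} and~\ref{app:conv}.
\end{IEEEproof}

\begin{remark}\label{rem:hard}
Hypothesis \eqref{eq:bounded} cannot simply be dropped. Join two binary
variables by two equality constraints in the BP part, with unit weights,
$\mu_1$ nonuniform, and $\mu_2$ uniform. One passage around the cycle
multiplies a likelihood ratio by $\mu_1(1)/\mu_1(0)\neq1$, so there is no fixed
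point with positive messages. The algorithm of \cite{RKMBF} allows hard
constraints in a cycle-free BP part. Theorem~\ref{thm:conv} does not cover that
case.
\end{remark}

\section{Application to the computation of fixed points}\label{sec:appl}

\subsection{Graphs of unbounded degree}
\begin{corollary}\label{cor}
Under the assumptions of Section~\ref{sec:alg}, let all $\rho_a$ equal one and
let $0<\varepsilon\leq1$. With the default choices, Algorithm~\ref{alg} finds
an $\varepsilon$-approximate fixed point within
$O(\Delta^4\kappa^{20}|\A|\varepsilon^{-2})$ iterations. If the alphabets are
finite and the $f_a$ and $\mu_i$ are given as rational tables, such a point can
be computed with a number of bit operations polynomial in the input length,
$e^K$, and $1/\varepsilon$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
\end{IEEEproof}

In the setting of Theorem~\ref{thm:shin} we have $k=2$, $K=2\ln\psi$, and
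$|\A|\leq n\Delta/2$. The bound becomes
$O(\psi^{80}\Delta^5n\varepsilon^{-2})$. For fixed $\psi$, it is polynomial on
all graphs, including complete graphs.

The dependence on the degree is delicate because a belief can be as small as
$e^{-\Delta K}$. Errors at such values are almost invisible in the free energy,
but they count fully in \eqref{eq:approx}. Our proof uses no lower bound on the
beliefs. Instead, Lemma~\ref{lem:resid} shows that a step which barely changes
the free energy also barely changes the functions $T_{ai}$, uniformly. The
damping then reduces the residuals at all values of the variables, however
improbable.

\subsection{Sensor self-localization}
This problem is the motivation given in \cite{RKMBF} for continuous BP
variables. Let the positions $x_i$ have arbitrary priors $\mu_i$ on a region of
diameter $\delta$. A range measurement $y$ with Gaussian noise of variance
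$\sigma^2$ contributes the factor $\exp(-(y-|x_i-x_j|)^2/(2\sigma^2))$, whose
logarithm has oscillation at most $(|y|+\delta)^2/(2\sigma^2)$. Hence
Theorem~\ref{thm:conv} applies to every network and every assignment of the
measurements to BP or MF, provided that the integrals are evaluated exactly.

\section{Conclusion and Outlook}\label{sec:concl}
The correspondence between BP--MF fixed points and stationary points of the
free energy holds on arbitrary alphabets, with arbitrary hard constraints in
the BP factors. For interactions with bounded logarithms, damping the beliefs
makes message passing converge on every factor graph, with an iteration bound
that is polynomial in the degrees and independent of the alphabets.

Several questions remain. Theorem~\ref{thm:main} concerns factors that are
functions, so it excludes Dirac constraints between continuous variables. The
step size $\eta_0$ is a worst-case value that we have not tried to optimize,
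and the limit of Algorithm~\ref{alg} need not be a global minimizer. We do not
know whether the polynomial dependence on $e^K$ in Corollary~\ref{cor} can be
improved to a polynomial dependence on $K$.

\appendix

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
We show that both conditions in the theorem are equivalent to the existence of
measurable functions $\lambda_{ai}:\X_i\to\mathbb R$ and constants $c_i$ with
\begin{equation}\label{eq:mult}
\varphi_a=\sum_{i\in\N(a)}\lambda_{ai}\quad\text{a.e.\ on }\{b_a>0\}
\quad(a\in\ABP),\qquad
\psi_i=c_i+\sum_{a\in\NBP(i)}\rho_a\lambda_{ai}\quad\text{a.e.}\quad(i\in\I).
\end{equation}

\emph{Step 1: Multipliers and messages.}
Assume \eqref{eq:mult}. For $a\in\ABP$ set
$n_{i\to a}\triangleq e^{\lambda_{ai}}$ and
$m_{a\to i}\triangleq b_i/n_{i\to a}$. For $a\in\AMF$ define the messages by
\eqref{eq:messages}. By positivity, the first identity in \eqref{eq:mult} gives
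$b_a=f_a\prod_in_{i\to a}$ a.e. Inserting this into \eqref{eq:marg} and
dividing by $n_{i\to a}$ gives the BP equation for $m_{a\to i}$. The second
identity gives, up to constants,
\[
\sum_{a\in\NBP(i)}\rho_a\ln m_{a\to i}=d_i\ln b_i-\psi_i
=\ln b_i-\sum_{a\in\NMF(i)}\ln m_{a\to i},
\]
which is the equation for $b_i$. Conversely, if \eqref{eq:beliefs} and
\eqref{eq:messages} hold, the same computation shows that
$\lambda_{ai}\triangleq\ln n_{i\to a}$ satisfies \eqref{eq:mult}, after a
constant has been added to one $\lambda_{ai}$ for each $a$.

\emph{Step 2: Multipliers imply stationarity.}
Assume \eqref{eq:mult}, and let $\Omega_i^\ell$ be the set where
$|\lambda_{ai}|\leq\ell$ for all $a\in\NBP(i)$. If the direction $v$ vanishes
outside the sets of level $\ell$, then $\lambda_{ai}v_a$ is bounded, and
\eqref{eq:dir} gives
$\E_{b_a}[\lambda_{ai}v_a]=\E_{b_i}[\lambda_{ai}v_i]$. Substituting
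\eqref{eq:mult} into \eqref{eq:dF} yields $F'(v)=0$. If all $\lambda_{ai}$ lie
in $L^1(b_i)$, the same computation is valid for every direction.

\emph{Step 3: Stationarity gives approximate multipliers.}
Assume stationarity and fix $\ell$. Consider the Banach space
\[
Y\triangleq\prod_{a\in\ABP}L^1(\Omega_a^\ell,b_a\mu_a)\times
\prod_{i\in\I}L^1(\Omega_i^\ell,b_i\mu_i).
\]
All the measures are finite. Hence the dual of $Y$ consists of the bounded
families $v$ on these sets, with the pairing given by the right side of
\eqref{eq:dF}. Let $Z\subseteq Y$ be the subspace formed by the right sides of
\eqref{eq:mult}, for bounded measurable $\lambda_{ai}$ and arbitrary $c_i$. A
family $v$, extended by zero, annihilates $Z$ if and only if it satisfies
\eqref{eq:dir}. By stationarity and the Hahn--Banach theorem,
$(\varphi,\psi)$ lies in the closure of $Z$. (This closure argument is standard
for $I$-projections; cf.\ \cite{Csiszar}.) Choose $\lambda_{ai}^\ell$ and
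$c_i^\ell$ that approximate $(\varphi,\psi)$ within $2^{-\ell}$ in $Y$.

These errors are summable in $\ell$, and almost every point belongs to the sets
of level $\ell$ for all large $\ell$. Therefore there are measurable sets
$S_a\subseteq\{b_a>0\}$ and $S_i\subseteq\X_i$, of full $b_a$- and
$b_i$-probability, such that
\begin{equation}\label{eq:pointwise}
\sum_{i\in\N(a)}\lambda_{ai}^\ell\to\varphi_a\ \text{ at every point of }S_a,
\qquad
c_i^\ell+\sum_{a\in\NBP(i)}\rho_a\lambda_{ai}^\ell\to\psi_i\
\text{ at every point of }S_i.
\end{equation}
Here $\varphi_a$ and $\psi_i$ are fixed real-valued measurable versions.

\emph{Step 4: Passage to the limit.}
The individual sequences $\lambda_{ai}^\ell(x_i)$ need not converge. Extend the
limit, which is a linear functional on the convergent sequences, to a linear
functional $\Lim$ on the vector space of all real sequences. Set
\[
\lambda_{ai}(x_i)\triangleq\Lim\big(\lambda_{ai}^\ell(x_i)\big)_\ell,\qquad
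c_i\triangleq\Lim(c_i^\ell)_\ell.
\]
By linearity and \eqref{eq:pointwise}, the identities in \eqref{eq:mult} hold
at every point of $S_a$ and $S_i$. As with the decompositions in \cite{BL},
measurability has to be proved separately.

\emph{Step 5: Measurability.}
Fix $a\in\ABP$ and $i\in\N(a)$. For each value $y$ of the other variables of
$a$, let $S^y\triangleq\{x_i:(x_i,y)\in S_a\}$. On this measurable set,
$\lambda_{ai}$ differs from $\varphi_a(\cdot,y)$ by a constant, so it is
measurable there. Among all countable unions of sets $S^y$, choose one, $S^*$,
of maximal $b_i$-probability. Then $\lambda_{ai}$ is measurable on $S^*$. By
maximality and $b_i>0$, we have $\mu_i(S^y\setminus S^*)=0$ for every $y$.
Fubini's theorem and \eqref{eq:marg} give
\[
\int_{\X_i\setminus S^*}b_i\dd\mu_i
=\int\!\!\int_{S^y\setminus S^*}b_a(x_i,y)\dd\mu_i(x_i)
\dd\mu_{a\setminus i}(y)=0.
\]
So $\X_i\setminus S^*$ is a null set. Redefining $\lambda_{ai}$ as zero there
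makes it measurable and preserves \eqref{eq:mult}. \hfill$\blacksquare$

\subsection{A Lyapunov function for Algorithm~\ref{alg}}\label{app:descent}
We use two elementary facts about the densities $q_s\propto qe^{sw}$, where $w$
is bounded and $0\leq s\leq1$:
\begin{equation}\label{eq:tilt}
\frac{\mathrm d}{\mathrm ds}\E_{q_s}[w']=\Cov_{q_s}(w,w'),\qquad\qquad
e^{-\osc w}q\leq q_s\leq e^{\osc w}q.
\end{equation}
We also use that $q\leq cq'$ implies $\Var_q\leq c\Var_{q'}$.

For $a\in\ABP$, let $\U_a$ be the convex set of families
$v=(v_i)_{i\in\N(a)}$ with $\osc v_i\leq K$. Define the density
$\pi_a(\beta,v)\propto f_a\prod_ib_ie^{-v_i}$ and
\[
\Phi_a(\beta,v)\triangleq-\sum_{i\in\N(a)}\E_{b_i}[v_i]
-\ln\int f_a\prod_{i\in\N(a)}b_ie^{-v_i}\dd\mu_a,\qquad
W_a(\beta)\triangleq\sup_{v\in\U_a}\Phi_a(\beta,v).
\]
The function $\Phi_a$ is the dual objective of an entropic transport problem
with marginals $b_i$; cf.\ \cite{KTT}. Set
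\[
\Psi(\omega)\triangleq\sum_{i\in\I}\E_{b_i}[\ln b_i]
-\sum_{a\in\AMF}\int\ln f_a\prod_{i\in\N(a)}b_i\dd\mu_a
+\sum_{a\in\ABP}\rho_a\Phi_a(\beta,u_a).
\]
Let $G(\beta)$ be the same expression with $W_a$ in place of $\Phi_a$, and let
\[
V(\omega)\triangleq2G(\beta)-\Psi(\omega).
\]
Adding the duality gap to the primal value in this way is a known device for
two-timescale descent--ascent methods \cite{YKH}. Jensen's inequality and
\eqref{eq:bounded} give $-K\leq\Phi_a(\beta,0)\leq W_a\leq0$. Hence, for states
with all $u_a\in\U_a$,
\begin{equation}\label{eq:Vrange}
V\geq G\geq-K|\A|,\qquad\text{and}\qquad V(0)\leq K|\A|.
\end{equation}

Both updates in Algorithm~\ref{alg} are convex combinations. Therefore all
iterates satisfy $u_a\in\U_a$ and
$\osc\beta_i^t\leq\max\{\Delta K,\osc\beta_i^0\}$. Consequently, the increment
$h_i\triangleq\eta g_i$ has $\osc h_i\leq2/3<\ln2$.

For the rest of this appendix, fix one step
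$\omega=(\beta,u)\mapsto\omega'=(\beta',u')$. Let
$b_i^s\propto b_ie^{sh_i}$ and $\delta_i\triangleq b_i^1-b_i$. By
\eqref{eq:tilt},
\begin{equation}\label{eq:path}
b_i/2\leq b_i^s\leq2b_i\quad(0\leq s\leq1),\qquad\qquad
\|\delta_i\|_{L^1(\mu_i)}^2\leq2\Var_{b_i}(h_i).
\end{equation}
For a family $w=(w_i)_{i\in\N(a)}$, write
$|w|^2\triangleq\sum_{i\in\N(a)}\Var_{b_i}(w_i)$. Let $H_a\triangleq|h|$ for
all $a$, and $R_a\triangleq|r_a|$ for $a\in\ABP$.

\begin{lemma}\label{lem:descent}
We have
\[
V(\omega)-V(\omega')\geq\frac1{4\kappa}\sum_{a\in\ABP}\rho_aR_a^2
+\frac1{4\eta}\sum_{i\in\I}\Var_{b_i}(h_i).
\]
\end{lemma}
\begin{IEEEproof}
In Steps 1--4 we fix $a\in\ABP$ and omit the index $a$. Sums run over
$i\in\N(a)$. Recall that $\kappa\geq2$.

\emph{Step 1: Curvature.}
Let $v\in\U$ and $\pi=\pi(\beta,v)$. Under $\pi$, the conditional density of
$x_i$ given all other variables is proportional to $b_ife^{-v_i}$. It thus lies
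between $e^{-2K}b_i$ and $e^{2K}b_i$. By averaging, the same holds when we
condition on fewer variables or on none. The law of total variance gives
$\Var_\pi(\sum_jw_j)\geq e^{-2K}\Var_{b_i}(w_i)$ for each $i$. Averaging over
$i$, and using the Cauchy--Schwarz inequality for the upper bound, we obtain
\begin{equation}\label{eq:var}
\kappa^{-1}|w|^2\leq\Var_\pi\Big(\sum w_i\Big)\leq\kappa|w|^2.
\end{equation}
The first and second derivatives of $\Phi(\beta,\cdot)$ in the direction $w$
are $\sum(\E_\pi-\E_{b_i})[w_i]$ and $-\Var_\pi(\sum w_i)$. In particular,
$\Phi(\beta,\cdot)$ is concave. At $v=u$, the $i$th marginal of $\pi$ is
proportional to $b_ie^{r_i}$, and $\osc r_i\leq2K$. So \eqref{eq:tilt} gives
\begin{equation}\label{eq:grad}
\Big|\sum(\E_{\pi(\beta,u)}-\E_{b_i})[w_i]\Big|\leq\kappa R|w|.
\end{equation}
Taylor's formula now yields
\begin{equation}\label{eq:concave}
\Phi(\beta,u+w)\leq\Phi(\beta,u)+\kappa R|w|-\frac{|w|^2}{2\kappa}
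\qquad\text{if }u+w\in\U.
\end{equation}

\emph{Step 2: The message update.}
Replacing the single component $u_i$ by $u_i+r_i$ increases $\Phi$ by
\[
\ln\E_{b_i}[e^{r_i}]-\E_{b_i}[r_i]
=\int_0^1(1-s)\Var_{q_s}(r_i)\dd s\geq\tfrac12e^{-2K}\Var_{b_i}(r_i),
\]
where $q_s\propto b_ie^{sr_i}$. The point $u'=u+r/k$ is a convex combination of
these replacements, each with weight $1/k$, and of $u$. By concavity,
\begin{equation}\label{eq:gain}
\Phi(\beta,u')\geq\Phi(\beta,u)+\frac{R^2}{2\kappa}.
\end{equation}

\emph{Step 3: The belief update.}
Let $I\triangleq\sum\int u_i\delta_i\dd\mu_i$ and
$\Lambda(v)\triangleq\Phi(\beta',v)-\Phi(\beta,v)+I$. Differentiating along
$\beta+sh$ gives
\[
\Lambda(v)=-\int_0^1\Big(\sum\Cov_{b_i^s}(v_i-u_i,h_i)+Q(s,v)\Big)\dd s,
\qquad
Q(s,v)\triangleq\sum(\E_{\pi(\beta+sh,v)}-\E_{b_i^s})[h_i].
\]
By \eqref{eq:grad}, $|Q(0,u)|\leq\kappa RH$. We next apply \eqref{eq:var} at
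$\beta+sh$ and compare variances by \eqref{eq:path}. The derivative
$\partial_sQ=\Var_\pi(\sum h_i)-\sum\Var_{b_i^s}(h_i)$ is a difference of two
numbers in $[0,2\kappa H^2]$. The derivative of $Q(s,\cdot)$ in the direction
$w$ is $-\Cov_\pi(\sum w_i,\sum h_i)$, of modulus at most $2\kappa|w|H$.
Finally, $|\sum\Cov_{b_i^s}(w_i,h_i)|\leq2|w|H\leq\kappa|w|H$. Hence
\begin{equation}\label{eq:Lambda}
|\Lambda(u+w)|\leq\kappa RH+\kappa H^2+3\kappa|w|H
\qquad\text{if }u+w\in\U.
\end{equation}

\emph{Step 4: The contribution of a BP factor.}
We claim that, whenever $u+w\in\U$,
\[
\Phi(\beta,u+w)+3\kappa|w|H\leq W(\beta)+6\kappa^3(R+3H)H.
\]
If $|w|\leq2\kappa^2(R+3H)$, this follows from the definition of $W$.
Otherwise \eqref{eq:concave} bounds the left side by
$\Phi(\beta,u)\leq W(\beta)$. Combining the claim with \eqref{eq:Lambda} and
taking the supremum over $w$ gives
\[
W(\beta')+I\leq W(\beta)+7\kappa^3RH+19\kappa^3H^2.
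\]
From \eqref{eq:gain} and \eqref{eq:Lambda} with $w=r/k$ we get
\[
\Phi(\beta',u')+I\geq\Phi(\beta,u)+\frac{R^2}{2\kappa}-4\kappa RH-\kappa H^2.
\]
Thus the change of $2W-\Phi$ in one step is at most
\begin{equation}\label{eq:BPpart}
-I-\frac{R^2}{2\kappa}+15\kappa^3RH+39\kappa^3H^2
\leq-I-\frac{R^2}{4\kappa}+228\kappa^7H^2.
\end{equation}
Here we used $15\kappa^3RH\leq R^2/(4\kappa)+225\kappa^7H^2$.

\emph{Step 5: The contribution of an MF factor.}
Let $a\in\AMF$. Telescoping twice writes
$\prod_ib_i^1-\prod_ib_i-\sum_i\delta_i\prod_{j\neq i}b_j$ as a sum over pairs
$j<i$. Each summand is $\delta_i\delta_j$ times probability densities in the
remaining variables. By \eqref{eq:bounded} and \eqref{eq:path}, the term of $a$
in $V$ changes by at most
\begin{equation}\label{eq:MFpart}
-\sum_{i\in\N(a)}\int T_{ai}\delta_i\dd\mu_i
+K\sum_{j<i}\|\delta_i\|_{L^1}\|\delta_j\|_{L^1}
\leq-\sum_{i\in\N(a)}\int T_{ai}\delta_i\dd\mu_i+\kappa H_a^2.
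\end{equation}

\emph{Step 6: Summation.}
Let $J_i\triangleq\int h_i\delta_i\dd\mu_i$. Then
\[
J_i=D(b_i^1\|b_i)+D(b_i\|b_i^1)=\int_0^1\Var_{b_i^s}(h_i)\dd s
\geq\tfrac12\Var_{b_i}(h_i).
\]
The term $\E_{b_i}[\ln b_i]$ changes by
$\int\beta_i\delta_i\dd\mu_i+D(b_i^1\|b_i)\leq\int\beta_i\delta_i\dd\mu_i+J_i$.
Add these bounds to \eqref{eq:BPpart}, weighted by $\rho_a\leq1$, and to
\eqref{eq:MFpart}. The terms linear in $\delta_i$ sum to
$-\int g_i\delta_i\dd\mu_i=-J_i/\eta$. Apart from the terms in $R_a^2$, the
variable $i$ therefore contributes at most
\[
-\Big(\frac1{2\eta}-\frac12-228\Delta\kappa^7\Big)\Var_{b_i}(h_i)
\leq-\frac1{4\eta}\Var_{b_i}(h_i),
\]
because $1/(4\eta)\geq250\Delta\kappa^7$.
\end{IEEEproof}

Lemma~\ref{lem:descent} controls the residuals only in mean square under the
current beliefs. The next lemma gives uniform control.

\begin{lemma}\label{lem:resid}
Let $B\triangleq36\Delta\kappa^{3/2}\rho^{-1/2}$ and
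$L\triangleq V+\eta B^{-2}\epsilon^2$. Then
\begin{equation}\label{eq:L}
L(\omega')\leq L(\omega)-(\eta/B)^2\epsilon(\omega)^2.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $\gamma\triangleq(V(\omega)-V(\omega'))^{1/2}$. By
Lemma~\ref{lem:descent}, $H_a\leq\gamma$ and
$R_a\leq2(\kappa/\rho)^{1/2}\gamma$. We first bound
$\sigma\triangleq\max_{a,i}\osc(T_{ai}'-T_{ai})$, where primes refer to
$\omega'$.

Let $a\in\ABP$, and let $\xi_j$ be $h_j-r_{aj}/k$, centered under $b_j$. Along
the segment from $\omega$ to $\omega'$, the derivative of $T_{ai}(x_i)$ equals
$\E_{\pi_a}[\sum_{j\neq i}\xi_j\mid x_i]$ up to a constant. By Step 1 of the
previous proof and \eqref{eq:path}, the conditional density of $x_j$ given
$x_i$ is at most $2e^{2K}b_j$. So this expectation has modulus at most
\[
2e^{2K}\sum_j\Var_{b_j}(\xi_j)^{1/2}\leq2\kappa(H_a+R_a).
\]
For $a\in\AMF$ we have
$|T_{ai}'-T_{ai}|\leq K\sum_j\|\delta_j\|_{L^1}\leq\kappa H_a$. In both cases
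the oscillation is at most twice the bound, which gives
$\sigma\leq12\kappa^{3/2}\rho^{-1/2}\gamma$.

The update rules imply
\[
r_{ai}'=(1-1/k)r_{ai}+T_{ai}'-T_{ai},\qquad
g_i'=(1-\eta)g_i+\frac1k\sum_{a\in\NBP(i)}\rho_ar_{ai}
+\sum_{a\in\NMF(i)}(T_{ai}'-T_{ai}).
\]
With $y\triangleq\max\osc r_{ai}$ and $z\triangleq\max\osc g_i$, and since
$\eta\leq1/(2k)$, it follows that
\[
\epsilon(\omega')\leq(1-\eta)z+2\Delta\Big(1-\frac1{2k}\Big)y+3\Delta\sigma
\leq(1-\eta)\epsilon(\omega)+B\gamma.
\]
By convexity of the square,
$\epsilon(\omega')^2\leq(1-\eta)\epsilon(\omega)^2+B^2\gamma^2/\eta$.
Multiplying by $\eta B^{-2}$ and adding $V(\omega')=V(\omega)-\gamma^2$ proves
\eqref{eq:L}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:conv}}\label{app:conv}
For arbitrary states $\omega$ and $\tilde\omega$ we have
\begin{equation}\label{eq:lip}
\osc\big(T_{ai}(\omega)-T_{ai}(\tilde\omega)\big)
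\leq2\kappa\|\omega-\tilde\omega\|.
\end{equation}
For a BP factor, the logarithm of the ratio of the two integrands has
oscillation at most $2(k-1)\|\omega-\tilde\omega\|$. For an MF factor, use
$\|b_j-\tilde b_j\|_{L^1}\leq\frac12\osc(\beta_j-\tilde\beta_j)$, which follows
from \eqref{eq:tilt}, and $kK\leq\kappa$. In particular, $\epsilon$ is
continuous. Moreover, maximizing the right side of \eqref{eq:concave} over
$|w|$ shows that, if all $u_a\in\U_a$,
\begin{equation}\label{eq:gap}
0\leq V-\Psi\leq\kappa^3\sum_{a\in\ABP}R_a^2\leq\kappa^3k|\A|\,\epsilon^2.
\end{equation}

\begin{lemma}\label{lem:compact}
Every bounded sequence of states with $\epsilon\to0$ has a subsequence that
converges in norm to a fixed point.
\end{lemma}
\begin{IEEEproof}
Let $n_{j\to a}$ be the probability density proportional to $b_je^{-u_{aj}}$
for $a\in\ABP$, and let $n_{j\to a}=b_j$ for $a\in\AMF$. Compute $T_{ai}$ with
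these densities; this only changes constants. The $n_{j\to a}$ are uniformly
bounded, so along a subsequence they all converge weakly in $L^2(\mu_j)$. Their
products converge weakly in $L^2(\mu_{a\setminus i})$, since finite sums of
product functions are dense in that space. Hence each $T_{ai}$ converges
pointwise and boundedly.

As $\epsilon\to0$, the functions $u_{ai}$ and $\beta_i$, centered under
$\mu_i$, then converge a.e.\ and boundedly. So the $n_{j\to a}$ converge in
$L^1$. By \eqref{eq:bounded}, the $T_{ai}$ now converge uniformly. Using
$\epsilon\to0$ once more, the states converge in norm. The limit is a fixed
point because $\epsilon$ is continuous.
\end{IEEEproof}

The next lemma is an inequality of {\L}ojasiewicz--Simon type. Its proof
follows the finite-dimensional reduction of \cite{Simon}.

\begin{lemma}\label{lem:LS}
For every fixed point $\omega^*$ there are $\theta\in[1/2,1)$ and $C>0$ such
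that $|\Psi(\omega)-\Psi(\omega^*)|^\theta\leq C\epsilon(\omega)$ for all
$\omega$ near $\omega^*$.
\end{lemma}
\begin{IEEEproof}
Let $b_i^*$ be the beliefs of $\omega^*$, and center every component on $\X_i$
under $b_i^*$. The states then form a Banach space $\mathfrak B$, a product of
spaces of centered $L^\infty$ functions. Let $\mathfrak H\supseteq\mathfrak B$
be the corresponding product of centered $L^2(b_i^*)$ spaces. Below, $C$
denotes constants that may change from line to line.

The function $\Psi$ is real analytic on $\mathfrak B$, since it is composed of
exponentials, products, integrals, and logarithms and reciprocals of functions
bounded away from zero. Let $\pi_{ai}\propto b_ie^{r_{ai}}$ be the $i$th
marginal of $\pi_a(\beta,u_a)$. The gradient $M$ of $\Psi$ with respect to the
inner product of $\mathfrak H$ has the $u_{ai}$- and $\beta_i$-components
\[
M_{ai}=\rho_a\frac{\pi_{ai}-b_i}{b_i^*},\qquad
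M_i=-\frac{b_i}{b_i^*}\big(g_i-\E_{b_i}[g_i]\big)-\sum_{a\in\NBP(i)}M_{ai}.
\]
Thus $M:\mathfrak B\to\mathfrak B$ is analytic, $M(\omega^*)=0$, and
$\|M(\omega)\|\leq C\epsilon(\omega)$ near $\omega^*$. Its derivative $A$ at
$\omega^*$ maps an increment $(h,w)$ of $(\beta,u)$ to
\[
A(h,w)_{ai}=\rho_a(\dot T_{ai}-w_{ai}),\qquad
A(h,w)_i=h_i-\sum_{a\in\N(i)}\rho_a\dot T_{ai},
\]
where $\dot T_{ai}$ is the centered derivative of $T_{ai}$ in the direction
$(h,w)$. By \eqref{eq:bounded}, $\dot T_{ai}$ is a sum of integral operators
with bounded kernels applied to the $h_j$ and $w_{aj}$, $j\neq i$. Hence
$A=A_0+S$, where $A_0$ is diagonal with entries $1$ and $-\rho_a$, and $S$ is
compact on $\mathfrak H$ and maps $\mathfrak H$ boundedly into $\mathfrak B$.

Being a Hessian, $A$ extends to a self-adjoint operator on $\mathfrak H$. Its
kernel is finite-dimensional and lies in $\mathfrak B$, since $Av=0$ implies
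$v=-A_0^{-1}Sv$. Let $P$ be the orthogonal projection onto the kernel. Then
$A+P$ is injective, and so it is invertible on $\mathfrak H$ by the Fredholm
alternative. It is also invertible on $\mathfrak B$, because
$(A+P)v=v'\in\mathfrak B$ implies $v=A_0^{-1}(v'-Sv-Pv)\in\mathfrak B$.

By the analytic inverse function theorem, the map
$\omega\mapsto M(\omega)+P(\omega-\omega^*)$ has an analytic local inverse
$\Gamma$ with $\Gamma(0)=\omega^*$. For $\omega$ near $\omega^*$, put
$\xi\triangleq P(\omega-\omega^*)$ and $\tilde\omega\triangleq\Gamma(\xi)$.
Since $\omega=\Gamma(\xi+M(\omega))$, we have
$\|\omega-\tilde\omega\|\leq C\|M(\omega)\|$. Therefore
$\|M\|\leq C\|M(\omega)\|$ on the segment from $\omega$ to $\tilde\omega$, and
\[
|\Psi(\omega)-\Psi(\tilde\omega)|\leq C\|M(\omega)\|^2.
\]
Lemma~\ref{lem:loj}, applied to $\Psi\circ\Gamma$ on the kernel of $A$, gives
\[
|\Psi(\tilde\omega)-\Psi(\omega^*)|^\theta\leq C\|M(\tilde\omega)\|
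\leq C\|M(\omega)\|.
\]
As $2\theta\geq1$, the two estimates together prove the lemma.
\end{IEEEproof}

\emph{Proof of 2).}
Write $\epsilon_t\triangleq\epsilon(\omega^t)$. Summing \eqref{eq:L} and using
\eqref{eq:Vrange} gives
\begin{equation}\label{eq:sum}
\sum_{t\geq0}\epsilon_t^2\leq\frac{\epsilon_0^2}{\eta}
+\frac{B^2}{\eta^2}\big(V(\omega^0)+K|\A|\big).
\end{equation}
If $\omega^0=0$, then $\epsilon_0\leq3\Delta K$ and $V(\omega^0)\leq K|\A|$.
Since $B^2=1296\Delta^2\kappa^3/\rho$ and $K\leq\kappa$, the stated bounds
follow.

\emph{Proof of 1).}
We use the standard finite-length argument for analytic descent methods
\cite{AMA}. By \eqref{eq:sum}, $\epsilon_t\to0$. Lemma~\ref{lem:compact}
provides a fixed point $\omega^*$ that is a limit point of the iterates. By
\eqref{eq:L}, \eqref{eq:gap}, and the continuity of $\Psi$, the numbers
$L_t\triangleq L(\omega^t)-\Psi(\omega^*)$ decrease to zero. By \eqref{eq:gap}
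and Lemma~\ref{lem:LS}, there is a ball around $\omega^*$ such that
$L_t^\theta\leq C\epsilon_t$ whenever $\omega^t$ lies in it. For such $t$, the
concavity of $s\mapsto s^{1-\theta}$ and \eqref{eq:L} give
\[
L_t^{1-\theta}-L_{t+1}^{1-\theta}
\geq(1-\theta)L_t^{-\theta}(\eta/B)^2\epsilon_t^2
\geq c\,\epsilon_t\geq c\,\|\omega^{t+1}-\omega^t\|,
\]
with a constant $c>0$. (If $L_t=0$, then $\epsilon_t=0$ and the sequence is
constant from then on.) Choose $t_0$ such that
$\|\omega^{t_0}-\omega^*\|+L_{t_0}^{1-\theta}/c$ is smaller than the radius of
the ball. By induction, the iterates stay in the ball after time $t_0$ and
their path has finite length. Hence $\omega^t\to\omega^*$. The beliefs and
messages of $\omega^*$ have bounded logarithms, so Theorem~\ref{thm:main} gives
$F'(v)=0$ for every direction.

\emph{Proof of 3).}
The formulas for $\pi_a$, $\Phi_a$, $W_a$, and $G$ make sense for arbitrary
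densities $b_i$ of finite entropy. For feasible beliefs $b$ and $v\in\U_a$,
\eqref{eq:marg} gives
\[
\E_{b_a}\Big[\ln\frac{b_a}{f_a\prod_ib_i}\Big]-\Phi_a(b,v)
=D\big(b_a\|\pi_a(b,v)\big)\geq0.
\]
It follows that $F(b)\geq G(b)$. At a fixed point $b_a=\pi_a$, so $F=\Psi$
there.

Fix feasible beliefs $b$ and $\varepsilon>0$. Truncate each $b_i$ to the range
$[1/\ell,\ell]$ and normalize. As $\ell\to\infty$, these densities converge to
$b_i$ in $L^1$, and their entropies converge by dominated convergence. The MF
terms are continuous in $L^1$. So is $W_a$, because the functions
$\Phi_a(\cdot,v)$, $v\in\U_a$, are Lipschitz in $L^1$ with a common constant.
Thus there is a bounded $\beta^0$ with $G(\beta^0)<F(b)+\varepsilon$. Choosing
each $u_a^0\in\U_a$ to nearly maximize $\Phi_a(\beta^0,\cdot)$ gives
$V(\omega^0)<F(b)+\varepsilon$.

Run Algorithm~\ref{alg} from $\omega^0$ with a sufficiently small $\eta$. By 1),
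Lemma~\ref{lem:descent}, and \eqref{eq:gap}, its limit is a fixed point with
$\Psi\leq V(\omega^0)<F(b)+\varepsilon$. So the infimum of $F$ equals the
infimum of $\Psi$ over the fixed points. All fixed points satisfy
$\|\omega\|\leq\Delta K$, and hence they form a compact set by
Lemma~\ref{lem:compact}. The continuous function $\Psi$ attains its minimum on
this set. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor}}\label{app:cor}
By Theorem~\ref{thm:conv}, a state with
$\epsilon(\omega)\leq\varepsilon/(4\kappa)$ is reached within
$O(\Delta^4\kappa^{20}|\A|\varepsilon^{-2})$ iterations. Output
$m_{a\to i}=e^{u_{ai}}$ for $a\in\ABP$ and $m_{a\to i}=e^{T_{ai}(\omega)}$ for
$a\in\AMF$. The beliefs formed from these messages are proportional to
$e^{\beta_i+g_i}$. Hence $\ln\hat m_{a\to i}=T_{ai}(\beta+g,u)$ up to a
constant, and \eqref{eq:lip} gives
\[
\osc\ln(\hat m_{a\to i}/m_{a\to i})
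\leq\max_{c,j}\osc r_{cj}+2\kappa\max_j\osc g_j
\leq2\kappa\,\epsilon(\omega)\leq\varepsilon/2\leq\ln(1+\varepsilon).
\]

For the bit complexity, choose a rational $\eta\in[\eta_0/2,\eta_0]$. Let $t_1$
be the bound from Theorem~\ref{thm:conv} on the time needed to reach
$\epsilon\leq\varepsilon/(16\kappa)$. By \eqref{eq:lip}, the update map and
$\epsilon$ are Lipschitz on the space of all states, with constant
$O(\Delta\kappa)$. Suppose that each step is computed to
$O(t_1\log(\Delta\kappa/\varepsilon))$ bits. Then, up to time $t_1$, the
residuals of the computed states and of the exact iterates differ by at most
$\varepsilon/(16\kappa)$. Evaluate $\epsilon$ to the same tolerance and stop
when the result is at most $3\varepsilon/(16\kappa)$. This happens by time
$t_1$, at a state with $\epsilon\leq\varepsilon/(4\kappa)$. The slack between
$\varepsilon/2$ and $\ln(1+\varepsilon)$ absorbs the rounding of the output.

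Each step consists of polynomially many arithmetic operations, exponentials,
and logarithms. With centered states, every exponent is $O(k\Delta K+1)$, and
every logarithm or division involves a weighted average of such exponentials.
So each step takes polynomial time at the stated precision.
\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{KFL} F.~R. Kschischang, B.~J. Frey, and H.-A. Loeliger, ``Factor
graphs and the sum-product algorithm,'' \emph{IEEE Trans. Inf. Theory},
vol.~47, 2001.

\bibitem{WB} J.~Winn and C.~M. Bishop, ``Variational message passing,''
\emph{J. Mach. Learn. Res.}, vol.~6, 2005.

\bibitem{YFW} J.~S. Yedidia, W.~T. Freeman, and Y.~Weiss, ``Constructing
free-energy approximations and generalized belief propagation algorithms,''
\emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

\bibitem{RKMBF} E.~Riegler, G.~E. Kirkelund, C.~Navarro Manch\'on, M.-A. Badiu,
and B.~H. Fleury, ``Merging belief propagation and the mean field
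approximation: A free energy approach,'' arXiv:1112.0467.

\bibitem{Zhang} D.~Zhang, X.~Song, W.~Wang, G.~Fettweis, and X.~Gao, ``Unifying
message passing algorithms under the framework of constrained Bethe free energy
minimization,'' arXiv:1703.10932.

\bibitem{Senoz} \.{I}.~\c{S}en\"oz, T.~van de Laar, D.~Bagaev, and B.~de Vries,
``Variational message passing and local constraint manipulation in factor
graphs,'' \emph{Entropy}, vol.~23, 2021.

\bibitem{Csiszar} I.~Csisz\'ar, ``$I$-divergence geometry of probability
distributions and minimization problems,'' \emph{Ann. Probab.}, vol.~3, 1975.

\bibitem{BL} J.~M. Borwein and A.~S. Lewis, ``Decomposition of multivariate
functions,'' \emph{Canad. J. Math.}, vol.~44, 1992.

\bibitem{RT} L.~R\"uschendorf and W.~Thomsen, ``Note on the Schr\"odinger
equation and $I$-projections,'' \emph{Statist. Probab. Lett.}, vol.~17, 1993.

\bibitem{CL} G.~Carlier and M.~Laborde, ``A differential approach to the
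multi-marginal Schr\"odinger system,'' arXiv:1811.05207.

\bibitem{MK} J.~M. Mooij and H.~J. Kappen, ``Sufficient conditions for
convergence of the sum-product algorithm,'' arXiv:cs/0504030.

\bibitem{Yuille} A.~L. Yuille, ``CCCP algorithms to minimize the Bethe and
Kikuchi free energies: Convergent alternatives to belief propagation,''
\emph{Neural Comput.}, vol.~14, 2002.

\bibitem{Heskes} T.~Heskes, ``Stable fixed points of loopy belief propagation
are minima of the Bethe free energy,'' in \emph{Proc. NIPS}, 2002.

\bibitem{Pretti} M.~Pretti, ``A message-passing algorithm with damping,''
\emph{J. Stat. Mech.}, 2005. See also arXiv:1407.0521.

\bibitem{KTT} Y.~Khoo, T.~Tang, and K.-C. Toh, ``A Bregman ADMM for Bethe
variational problem,'' arXiv:2502.04613.

\bibitem{Shin} J.~Shin, ``The complexity of approximating a Bethe
equilibrium,'' arXiv:1109.1724.

\bibitem{WH} W.~Wiegerinck and T.~Heskes, ``Fractional belief propagation,'' in
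\emph{Proc. NIPS}, 2002.

\bibitem{WJW} M.~J. Wainwright, T.~S. Jaakkola, and A.~S. Willsky, ``A new
class of upper bounds on the log partition function,'' \emph{IEEE Trans. Inf.
Theory}, vol.~51, 2005.

\bibitem{Loj} S.~{\L}ojasiewicz, \emph{Ensembles semi-analytiques}. IHES
lecture notes, 1965.

\bibitem{GKZ} N.~A. Gladkov, A.~V. Kolesnikov, and A.~P. Zimin, ``The
multistochastic Monge--Kantorovich problem,'' arXiv:2008.07926.

\bibitem{YKH} J.~Yang, N.~Kiyavash, and N.~He, ``Global convergence and
variance reduction for a class of nonconvex-nonconcave minimax problems,'' in
\emph{Proc. NeurIPS}, 2020.

\bibitem{Simon} L.~Simon, ``Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems,'' \emph{Ann. of Math.},
vol.~118, 1983.

\bibitem{AMA} P.-A. Absil, R.~Mahony, and B.~Andrews, ``Convergence of the
iterates of descent methods for analytic cost functions,'' \emph{SIAM J.
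Optim.}, vol.~16, 2005.

\end{thebibliography}

\end{document}
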